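\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathbf F}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ext}{{\textstyle\bigwedge^{d}}}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\conc}{conc}
\DeclareMathOperator{\diag}{diag}
\newcommand\res{\mathop{\hbox{\vrule height 7pt width .3pt depth 0pt \vrule height .3pt width 5pt depth 0pt}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

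\title[Limits of anisotropic minimizing sequences]{An elementary proof of rectifiability and integrality for limits of anisotropic minimizing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of De Rosa's theorem on the minimization of anisotropic energies in classes of rectifiable varifolds. The limit of a minimizing sequence is stationary, it is rectifiable if the densities are bounded from below, and it is integral if the sequence is. The proof uses two explicit families of diffeomorphisms and textbook measure theory. It needs no deformation theorem, no anisotropic rectifiability theorem and no singular integrals. It also shows that the bound on the first variation, assumed in the original integrality statement, can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A direct method for the Plateau problem, in which one studies the weak limit of the measures carried by a minimizing sequence of sets, was introduced by De Lellis, Ghiraldin and Maggi \cite{DGM}. It was carried to higher codimension in \cite{DDG1} and to anisotropic energies in \cite{DLDG,DDG3}. For elliptic integrands, the use of varifold limits goes back to Almgren \cite{Almgren}; see also \cite{FK}.

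In \cite{DR}, De Rosa allowed the competitors to have multiplicity. For integrands satisfying the atomic condition of \cite{DDG2}, he proved that a minimizing sequence of rectifiable varifolds with densities bounded from below has a rectifiable limit. He also proved that the limit is integral if the sequence is integral and its anisotropic first variations are locally uniformly bounded.

The difficulty is the lack of a monotonicity formula, and \cite{DR} overcomes it with three tools. The lower density bound comes from a deformation theorem for varifolds, built by induction over the skeleta of a grid following David and Semmes \cite{DS}. Rectifiability comes from the main theorem of De Philippis, De Rosa and Ghiraldin \cite{DDG2}, which relies on a rectifiability criterion of Preiss \cite{Preiss}. Integrality comes from the version in \cite{DDG2} of Allard's strong constancy lemma \cite{Allard86}, which relies on singular integral estimates.

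More recently, De Philippis and Pigati \cite{DP} showed that, under the atomic condition, a Michael--Simon inequality gives compactness of rectifiable and of integral varifolds with bounded anisotropic first variation. Such inequalities were proved for several classes of integrands in \cite{DP,FT}, and under the atomic condition in \cite{DGPR}. This offers another approach to the integrality statement of \cite{DR}. The resulting compactness theorems do not cover the rectifiability statement, where the first variations of the sequence are not assumed to be bounded.

Our purpose is to prove the whole main theorem of \cite{DR} with none of these tools, and with no assumption on the first variations, see Theorem \ref{t:main}. We test minimality with maps of the form
\[
x\mapsto x+\chi(x)\,v(x-a),
\]
where $\chi$ is a cut-off function, and integrate in the parameter $a$. These maps are monotone, so they are automatically isotopic to the identity. Two choices of $v$ suffice.

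In Lemma \ref{l:thin}, $v$ is a sawtooth function applied to each coordinate separately. Its differential is diagonal and, for random $a$, has independent entries, so the mean Jacobian is estimated at once. This gives both the lower density bound and the absolute continuity of the limit with respect to $\HH^d$.

In Theorem \ref{t:const}, $v$ is a smoothing of the field $y/|y|$ on a $d$-plane. Its Jacobian tends to a Dirac mass, which reads off the projected multiplicity over the point $a$, while every other term has an integrable singularity. Hence the projections of almost minimizers which converge weakly to a plane converge in total variation. Applied to blow-ups of the limit, this gives rectifiability. Applied to blow-ups of the sequence, it gives integrality.

Several ideas are borrowed. Averaging over the position of a grid, and projecting radially from a well chosen point, go back to Federer and Fleming \cite{FF}; see also \cite{White}. The iteration in Section \ref{s:density} is a form of the one in \cite{DS,DDG1,DR}. The conclusion of Theorem \ref{t:const} is that of the strong constancy lemma, and we deduce integrality from it as in \cite{DR}. The way the atomic condition enters Lemma \ref{l:blow} is taken from \cite{DDG2}. The construction of a Lipschitz graph in Section \ref{s:rect} is modelled on Allard's Lipschitz approximation \cite{Allard72} and on Marstrand's use of sets with nearly constant lower density, see \cite[Chapter 16]{Mattila}. What we add are the comparison arguments of Lemma \ref{l:thin} and Theorem \ref{t:const}, and the observation that they are enough.

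\section{Notation and main result}

Fix integers $1\le d\le n$. We write $B_{x,r}$ for the open ball in $\R^n$ with center $x$ and radius $r$, and set $B_r:=B_{0,r}$ and $\eta^{x,r}(y):=(y-x)/r$. The volume of the unit ball of $\R^d$ is $\omega_d$. For matrices, $A:B=\sum A_{ij}B_{ij}$ and $A^*$ is the transpose; for vectors, $(v\otimes w)_{ij}=v_iw_j$.

\subsection{Measures and rectifiable sets}
The symbol $\weak$ denotes convergence of Radon measures against compactly supported continuous functions. The lower and upper limits of $\mu(B_{x,r})/(\omega_dr^d)$ as $r\to0$ are $\Theta^d_*(x,\mu)$ and $\Theta^{d*}(x,\mu)$, and we write $\Theta^d(x,\mu)$ when they agree. A set is $d$-rectifiable if $\HH^d$-almost all of it lies in countably many $d$-dimensional $C^1$ submanifolds or, equivalently, in countably many Lipschitz graphs over $d$-planes.

Besides the area formula, we use three standard facts about a Radon measure $\mu$ on $\R^n$.
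\begin{itemize}
\item[(M1)] If $f\in L^1_{\rm loc}(\mu)$, then $\mu$-a.e.\ point is a Lebesgue point of $f$ with respect to $\mu$. If $\mu$ is carried by a $d$-plane $S$, then $\Theta^d(\cdot,\mu)$ exists $\HH^d$-a.e.\ on $S$ and is the density of the absolutely continuous part of $\mu$ with respect to $\HH^d\res S$. See \cite[Theorem 2.22, Corollary 2.23]{AFP}.
\item[(M2)] The set $\{\Theta^{d*}(\cdot,\mu)=\infty\}$ is $\HH^d$-null. See \cite[Theorem 2.56]{AFP}.
\item[(M3)] If $\mu=\theta\HH^d\res M$ with $M$ a $d$-rectifiable set, then for $\mu$-a.e.\ $x$ we have $r^{-d}\eta^{x,r}_\#\mu\weak\theta(x)\HH^d\res T_xM$ as $r\to0$, where $T_xM$ is the approximate tangent plane. See \cite[Section 11]{Simon}.
\end{itemize}

\subsection{Varifolds and integrands}
Let $G$ be the Grassmannian of unoriented $d$-planes in $\R^n$, and $G(E):=E\times G$. A varifold $V\in\mathbf V_d$ is a positive Radon measure on $G(\R^n)$. Its weight is $\|V\|(E):=V(G(E))$, its densities are those of $\|V\|$, and $\conc(V):=\{\Theta^d_*(\cdot,V)>0\}$. We write $V\in\mathbf R_d$ if
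\[
V=\theta\HH^d\res M\otimes\delta_{T_xM}
\]
with $M$ a $d$-rectifiable set and $\theta\in L^1(\HH^d\res M)$ positive, and $V\in\mathbf I_d$ if $\theta$ is also integer valued.

Let $\tau_T$ be either of the unit simple $d$-vectors spanning $T\in G$. The Jacobian of a $C^1$ map $\varphi$ along $T$ is $J\varphi(x,T):=|\ext D\varphi(x)\,\tau_T|$. If $\varphi$ is a diffeomorphism, the varifold $\varphi_\#V$ is the image of the measure $J\varphi\,V$ under $(x,T)\mapsto(\varphi(x),D\varphi(x)T)$. For $V\in\mathbf R_d$ the definition extends to Lipschitz maps by adding the multiplicities over each preimage, see \cite[Section 15]{Simon}.

An integrand is a function $F\in C^1(G(\R^n))$ with
\begin{equation}\label{e:bounds}
0<\lambda\le F\le\Lambda<\infty .
\end{equation}
Its energy is $\FF(V,E):=\int_{G(E)}F\,dV$, and $\FF(V):=\FF(V,\R^n)$. We extend $F(x,\cdot)$ to simple $d$-vectors by $F(x,t\tau_T):=|t|F(x,T)$. For fixed $x$ this extension is Lipschitz, being homogeneous of degree one and $C^1$ on the compact manifold of unit simple $d$-vectors.

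The first variation of $V$ along $g\in C^1_c(\R^n;\R^n)$ is the derivative at $t=0$ of the energy of $(\Id+tg)_\#V$, namely
\begin{equation}\label{e:var}
\delta_FV(g)=\int\big[\langle d_xF(x,T),g(x)\rangle+B_F(x,T):Dg(x)\big]\,dV(x,T).
\end{equation}
Here $B_F$ is the continuous matrix field defined by
\[
B_F(x,T):X=\frac{d}{dt}\Big|_{t=0}F\big(x,\ext(\Id+tX)\,\tau_T\big).
\]
The right-hand side vanishes for $X=v\otimes w$ with $w\perp T$, so
\begin{equation}\label{e:ker}
T^\perp\subseteq\ker B_F(x,T).
\end{equation}
We call $V$ \emph{$\FF$-stationary} in an open set $U$ if $\delta_FV$ vanishes on $C^1_c(U;\R^n)$.

\begin{definition}[Atomic condition, \cite{DDG2}]\label{d:ac}
For a probability measure $\nu$ on $G$, let $A_x(\nu):=\int_GB_F(x,T)\,d\nu(T)$. The \emph{atomic condition} holds at $x$ if $\dim\ker A_x(\nu)\le n-d$ for every $\nu$, with equality only when $\nu$ is a Dirac mass.
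\end{definition}

\subsection{Competitors}
The next two definitions are those of \cite{DR}.

\begin{definition}[Lipschitz deformations]
A map belongs to $\mathfrak D(x,r)$ if it is joined to the identity by a smooth isotopy of diffeomorphisms of $\R^n$ which fix every point outside $B_{x,r}$. The Lipschitz maps which are uniform limits of sequences in $\mathfrak D(x,r)$ form the set $\mathsf D(x,r)$.
\end{definition}

\begin{definition}[Good class]\label{d:good}
Let $H\subseteq\R^n$ be closed. A family $\PP(H,F)\subseteq\mathbf R_d$ is a \emph{good class} if each of its elements $V$ has two properties. First, $\conc(V)$ is a relatively closed subset of $\R^n\setminus H$. Second, for all $x\notin H$, a.e.\ $r\in(0,\dist(x,H))$ and all $\varphi\in\mathsf D(x,r)$,
\begin{equation}\label{e:good}
\inf\big\{\FF(W):W\in\PP(H,F),\ W=V\text{ on }G(\R^n\setminus\overline{B_{x,r}})\big\}\le\FF(\varphi_\#V).
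\end{equation}
\end{definition}

We set $m_0:=\inf\{\FF(W):W\in\PP(H,F)\}$ and call $(V_j)\subseteq\PP(H,F)$ \emph{minimizing} if $\FF(V_j)\to m_0$.

\subsection{The main result}

\begin{theorem}\label{t:main}
Let $F\in C^1(G(\R^n))$ satisfy \eqref{e:bounds} and the atomic condition at every point. Let $H\subseteq\R^n$ be closed, $U:=\R^n\setminus H$, and let $\PP(H,F)$ be a good class with $m_0<\infty$. Then every minimizing sequence $(V_j)$ has a subsequence converging to some $V\in\mathbf V_d$, and:
\begin{itemize}
\item[(a)] $\FF(V)\le\liminf_j\FF(V_j)$;
\item[(b)] if $V\in\PP(H,F)$, then $\FF(V)=m_0$;
\item[(c)] $V$ is $\FF$-stationary in $U$;
\item[(d)] if there is $\delta>0$ such that $\Theta^d(\cdot,V_j)\ge\delta$ holds $\|V_j\|$-a.e.\ in $U$ for all $j$, then $V\res G(U)\in\mathbf R_d$, and $\conc(V)\cap U=\spt\|V\|\cap U$ is relatively closed in $U$;
\item[(e)] if $V_j\res G(U)\in\mathbf I_d$ for all $j$, then $V\res G(U)\in\mathbf I_d$.
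\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.5]{DR}, except that there (e) also assumes $\sup_j|\delta_FV_j|(K)<\infty$ for all $K\subset\subset U$. De Rosa asks whether a minimizing sequence with this bound can always be found. We do not answer that question, but (e) shows that integrality does not depend on it. We neither use nor reprove \cite[Theorem 4.1]{DR}, which concerns sequences that need not be minimizing.
\end{remark}

\section{Preliminary results}

We first isolate the only property of a minimizing sequence that we need.

\begin{definition}
A map $\varphi=\Id+g$ is \emph{admissible} in a ball $B$ if $g\in C_c^\infty(B;\R^n)$ and $\langle D\varphi(x)\xi,\xi\rangle>0$ for all $x$ and all $\xi\ne0$. Given $\e\ge0$, a varifold $W$ is \emph{$\e$-minimal} for $F$ in $B$ if every such $\varphi$ satisfies
\begin{equation}\label{e:min}
\int\big[F\big(\varphi(x),\ext D\varphi(x)\,\tau_T\big)-F(x,T)\big]\,dW(x,T)\ge-\e .
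\end{equation}
\end{definition}

If $\Id+g$ is admissible in $B=B_{x,r}$, then so is $\Id+tg$ for $0\le t\le1$. Each of these maps is a proper local diffeomorphism, and is injective because it is strictly monotone. So each is a diffeomorphism of $\R^n$, and $\Id+g\in\mathfrak D(x,r)$. In particular $\varphi(B)=B$, and the left-hand side of \eqref{e:min} equals $\FF(\varphi_\#W,B)-\FF(W,B)$.

\begin{remark}[Rescaling]\label{r:scale}
Fix $x$ and choose $b_r\ge0$, with $b_r\to0$ as $r\to0$, such that $(1+b_r)^{-1}\le F(y,T)/F(x,T)\le1+b_r$ on $G(B_{x,r})$. If $W$ is $\e$-minimal for $F$ in $B_{x,r}$, then $W':=\eta^{x,r}_\#W$ is $\e'$-minimal in $B_1$ for the frozen integrand $F(x,\cdot)$, where
\[
\e'=r^{-d}\e+2b_r\Lambda\|W'\|(B_1).
\]
Indeed, admissibility is invariant under rescaling, so the frozen energy $\FF_x$ satisfies $\FF_x(\varphi_\#W',B_1)\ge(1+b_r)^{-2}\FF_x(W',B_1)-r^{-d}\e$ for every $\varphi$ admissible in $B_1$.
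\end{remark}

The next lemma takes the place of the deformation theorem. It says that an almost minimizer cannot keep nearly all of its mass on a set of small Hausdorff measure.

\begin{lemma}\label{l:thin}
There are $c>0$ and $q\in(0,1)$, depending only on $n,d,\lambda,\Lambda$, with the following property. If $W$ is $\e$-minimal for $F$ in $B=B_{x_0,r}$, if $0<h<r$, and if $E\subseteq B_{x_0,r-h}$ is compact with $\HH^d(E)<ch^d$, then
\[
\|W\|(E)\le q\,\|W\|(B)+\e/\Lambda .
\]
\end{lemma}

\begin{proof}
Let $I$ range over the $N=\binom nd$ subsets of $\{1,\dots,n\}$ with $d$ elements, and let $\pi_I:\R^n\to\R^d$ be the coordinate projections. Fix $s\in(0,1)$ with $2N((1+s)^d-1)\le\lambda/(2\Lambda)$, and set
\[
\rho:=\frac{sh}{4\sqrt n},\qquad c:=\frac1{2N}\Big(\frac{s}{4\sqrt n}\Big)^d .
\]
The sets $\pi_I(E)$ are compact and have measure at most $\HH^d(E)<\rho^d/(2N)$. So for some $\gamma>0$ the sets $E_I:=\pi_I(E)+[-\gamma,\gamma]^d$ still satisfy $\LL^d(E_I)<\rho^d/(2N)$. If $a$ is uniformly distributed in $[0,\rho)^n$, the event
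\[
\Omega:=\{a:\pi_I(a)\notin E_I+\rho\Z^d\text{ for all }I\}
\]
therefore has probability at least $1/2$.

Let $k\ge0$ be a smooth $\rho$-periodic function on $\R$, with mean value $1$, which vanishes outside $[-\gamma,\gamma]+\rho\Z$. Write $k_i:=k(x_i-a_i)$. For fixed $x$, the $k_i$ are independent random variables with mean $1$. Moreover
\begin{equation}\label{e:miss}
\prod_{i\in I}k_i=0\qquad\text{for all $I$, whenever $x\in E$ and $a\in\Omega$.}
\end{equation}
The function $w(t):=\int_0^t(k-1)$ is periodic and $|w|\le\rho$. Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1-s$, with $\chi=1-s$ on $B_{x_0,r-h}$, and with $|\nabla\chi|\le2/h$. Define
\[
v_a(x):=\big(w(x_1-a_1),\dots,w(x_n-a_n)\big),\qquad\varphi_a:=\Id+\chi v_a .
\]
Then
\[
D\varphi_a=\diag(1-\chi+\chi k_i)+v_a\otimes\nabla\chi .
\]
The first matrix has diagonal entries at least $s$, and the second has norm at most $2\sqrt n\rho/h=s/2$. So $\varphi_a$ is admissible in $B$.

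The $i$-th row of $D\varphi_a$ has length at most $2+k_i$ everywhere, and at most $s+k_i$ on $E$. The Cauchy--Binet formula and Hadamard's inequality give $J\varphi_a\le\sum_I\prod_{i\in I}(2+k_i)$ everywhere. Together with \eqref{e:miss}, they also give
\[
J\varphi_a(x,T)\le\sum_I\Big(\prod_{i\in I}(s+k_i)-\prod_{i\in I}k_i\Big)\qquad\text{for }x\in E,\ a\in\Omega .
\]
These two upper bounds are nonnegative for all $a$, and by independence their means are $N3^d$ and $N((1+s)^d-1)$. Hence the average of $J\varphi_a(x,T)$ over $\Omega$ is at most $2N3^d$ for all $x$, and at most $\lambda/(2\Lambda)$ for $x\in E$.

By \eqref{e:min} and \eqref{e:bounds}, $\lambda\|W\|(B)-\e\le\Lambda\int_{G(B)}J\varphi_a\,dW$. Averaging over $\Omega$, we get
\[
\lambda\|W\|(B)-\e\le\frac\lambda2\|W\|(B)+2N3^d\Lambda\big(\|W\|(B)-\|W\|(E)\big).
\]
The claim follows with $q:=1-\lambda/(4N3^d\Lambda)$.
\end{proof}

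\section{A constancy theorem}

The following result yields both rectifiability and integrality. Given $S\in G$, we write $S_r:=S\cap B_r$, we let $\Pi$ be the orthogonal projection onto $S$, and we set $J\Pi(T):=|\ext\Pi\,\tau_T|$.

\begin{theorem}\label{t:const}
Let $F=F(T)$ be an integrand independent of $x$. Let $W_j\in\mathbf V_d$ be $\e_j$-minimal for $F$ in $B_1$, with $\e_j\to0$. Assume that, for some constant $\theta>0$,
\[
W_j\weak W:=\theta\HH^d\res S\otimes\delta_S\qquad\text{in }G(B_1).
\]
Then the measures on $S$ defined by
\[
\beta_j(Y):=\|W_j\|\big(B_{1/2}\cap\Pi^{-1}(Y)\big),\qquad
\tilde\beta_j(Y):=\int_{G(B_{1/2}\cap\Pi^{-1}(Y))}J\Pi\,dW_j
\]
both converge to $\theta\HH^d\res S_{1/2}$ in total variation.
\end{theorem}

\begin{proof}
Fix $\chi\in C^\infty_c(B_1)$ with $0\le\chi\le1/8$, with $\chi=1/8$ on $B_{1/2}$, and with $|\nabla\chi|\le1/2$. Let $\alpha_j$ be the image of the measure $\chi^dJ\Pi\,W_j$ under $(x,T)\mapsto\Pi x$. The corresponding measure for $W$ is $\alpha:=\theta\chi^d\HH^d\res S$. All these measures are carried by $S_1$, and $\alpha_j(S_1)\to\alpha(S_1)$. Below, $C$ depends only on $n$, $d$, $F$, $\theta$ and $\sup_j\|W_j\|(\spt\chi)<\infty$.

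\smallskip
\emph{Step 1: the competitors.} For $\gamma>0$ and $y\in S$ let
\[
v_\gamma(y):=\frac{y}{\sqrt{|y|^2+\gamma^2}},\qquad K_\gamma:=\det Dv_\gamma .
\]
The differential $Dv_\gamma(y):S\to S$ is symmetric and positive definite, with operator norm at most $1/|y|$. The kernel $K_\gamma=\gamma^{-d}K_1(\cdot/\gamma)$ is positive and even. Its integral is $\omega_d$, because $v_1$ is a diffeomorphism of $S$ onto $S_1$. Thus $K_\gamma/\omega_d$ is an approximate identity on $S$.

For $a\in S_1$, write $y:=\Pi x-a$ and set $\varphi(x):=x+\chi(x)v_\gamma(y)$. Then $D\varphi=P+Q$, where
\[
P:=\Id+v_\gamma(y)\otimes\nabla\chi,\qquad Q:=\chi\,Dv_\gamma(y)\,\Pi .
\]
Since $\langle P\xi,\xi\rangle\ge|\xi|^2/2$ and $\langle Q\xi,\xi\rangle\ge0$, the map $\varphi$ is admissible in $B_1$. It moves points parallel to $S$, so it restricts to a diffeomorphism of $S$. Therefore $\varphi_\#W=W$.

In the expansion of $\ext(P+Q)\tau_T$, every term other than $\ext Q\,\tau_T$ contains at most $d-1$ factors $Q$. For $x\in B_1$ we have $|y|\le2$, so these terms are bounded by $C|y|^{1-d}$. The remaining term $\ext Q\,\tau_T$ is a multiple of $\tau_S$, with norm $\chi^dK_\gamma(y)J\Pi(T)$. As $F$ is Lipschitz on simple $d$-vectors, we obtain
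\begin{equation}\label{e:expand}
F\big(\ext D\varphi\,\tau_T\big)-F(T)=F(S)\,\chi^dK_\gamma(y)J\Pi(T)+R_\gamma(a,x,T),
\qquad|R_\gamma|\le C|y|^{1-d}.
\end{equation}
The remainder $R_\gamma$ vanishes for $x\notin\spt\chi$. As $\gamma\to0$, the field $v_\gamma$ tends to $y/|y|$ in $C^1_{\rm loc}(S\setminus\{0\})$. Hence, on $\{y\neq0\}$, $R_\gamma$ converges pointwise to a continuous function $R_0$ with the same bound.

\smallskip
\emph{Step 2: a one-sided estimate.} The integral of \eqref{e:expand} is at least $-\e_j$ with respect to $W_j$, and it is zero with respect to $W$. Subtracting, we find for every $a\in S_1$
\[
F(S)\,\big(K_\gamma*(\alpha_j-\alpha)\big)(a)+\int R_\gamma(a,\cdot)\,d(W_j-W)\ge-\e_j .
\]
Fix $j$ and let $\gamma\to0$. The function $|\Pi x-a|^{1-d}$ is integrable in $a\in S_1$, uniformly in $x$. By dominated convergence, the second term tends in $L^1(S_1)$ to
\[
e_j(a):=\int R_0(a,\cdot)\,d(W_j-W).
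\]
The first term tends weakly to $\omega_dF(S)(\alpha_j-\alpha)$. So, as measures,
\begin{equation}\label{e:oneside}
\omega_dF(S)\,(\alpha_j-\alpha)\ge-(\e_j+|e_j|)\,\HH^d\res S_1 .
\end{equation}

We claim that $e_j\to0$ in $L^1(S_1)$. Given $t>0$, multiply $R_0$ by $\min\{1,(|y|/t-1)_+\}$. This changes $e_j$ in $L^1(S_1)$ by at most $C\int_{S_{2t}}|y|^{1-d}\,d\HH^d(y)\le Ct$. The new kernel is bounded and continuous, and vanishes for $x\notin\spt\chi$. Its integral against $W_j-W$ is therefore uniformly bounded, and tends to zero for every $a$. Thus $\limsup_j\|e_j\|_{L^1(S_1)}\le Ct$ for all $t$, which proves the claim.

\smallskip
\emph{Step 3: conclusion.} By \eqref{e:oneside}, the mass of the negative part of $\alpha_j-\alpha$ tends to zero. Since also $(\alpha_j-\alpha)(S_1)\to0$, we conclude that $\alpha_j\to\alpha$ in total variation.

It remains to remove the cut-off. The compact set $Z:=\{x\in\spt\chi:|x|\ge1/2\ge|\Pi x|\}$ is $\|W\|$-null. So the positive measure $8^d\alpha_j\res S_{1/2}-\tilde\beta_j$ has mass at most $\|W_j\|(Z)\to0$, and the statement for $\tilde\beta_j$ follows. The positive measure $\beta_j-\tilde\beta_j$ has mass at most $\int8\chi\,(1-J\Pi)\,dW_j$, which tends to zero because $J\Pi(S)=1$.
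\end{proof}

\section{Proof of Theorem \ref{t:main}}

By \eqref{e:bounds} the masses of the $V_j$ are bounded. So, along a subsequence, $V_j\weak V$, and $\mu:=\|V\|$ is finite. Since $F$ is positive and continuous, $\FF$ is lower semicontinuous. This gives (a), and (b) follows.

\subsection{Proof of Theorem \ref{t:main}: minimality and stationarity of the limit}
Let $\e_j:=\FF(V_j)-m_0$, and let $\varphi$ be admissible in $B_{x,r}\subset\subset U$. Then $\varphi\in\mathsf D(x,r')$ for all $r'\ge r$, so \eqref{e:good} gives $\FF(\varphi_\#V_j)\ge m_0=\FF(V_j)-\e_j$. The integrand in \eqref{e:min} is continuous and compactly supported, so that inequality passes to the limit. Thus
\begin{equation}\label{e:almost}
\text{in every ball $B\subset\subset U$, $V_j$ is $\e_j$-minimal and $V$ is $0$-minimal for $F$.}
\end{equation}
If $g\in C_c^\infty(B;\R^n)$, then $\Id+tg$ is admissible for small $|t|$, whence $\delta_FV(g)=0$. A partition of unity and approximation in $C^1$ give (c).

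\subsection{Proof of Theorem \ref{t:main}: density estimates}\label{s:density}
From now on we assume the hypothesis of (d). It follows from that of (e), with $\delta=1$.

Fix $x\in\spt\mu\cap U$ and let $m(r):=\mu(\overline{B_{x,r}})$. We claim that, for $0<2h<r<\dist(x,H)$,
\begin{equation}\label{e:decay}
m(r)<c\delta h^d\quad\Longrightarrow\quad m(r-2h)\le q\,m(r).
\end{equation}
Indeed, for large $j$ we have $\|V_j\|(B_{x,r})<c\delta h^d$. Write $\|V_j\|=\theta_j\HH^d\res M_j$. Every compact subset $E$ of $B_{x,r-h}\cap M_j\cap\{\theta_j\ge\delta\}$ has $\HH^d(E)<ch^d$. Lemma \ref{l:thin} and inner regularity give
\[
\|V_j\|(B_{x,r-h})\le q\|V_j\|(B_{x,r})+\e_j/\Lambda .
\]
Letting $j\to\infty$, we obtain $\mu(B_{x,r-h})\le q\,m(r)$, and \eqref{e:decay} follows.

Now fix $r<\dist(x,H)$ and set
\[
p:=q^{1/d},\qquad h_i:=\tfrac14(1-p)p^ir,\qquad r_i:=\tfrac12(1+p^i)r,
\]
so that $r_0=r$ and $r_{i+1}=r_i-2h_i>r/2$. If $m(r)<c\delta h_0^d$, then \eqref{e:decay} gives, by induction, $m(r_i)\le q^im(r)<c\delta h_i^d$ for all $i$. This forces $m(r/2)=0$, which is impossible since $x\in\spt\mu$. Therefore
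\begin{equation}\label{e:lower}
\mu(\overline{B_{x,r}})\ge c\delta\Big(\frac{1-p}4\Big)^dr^d\qquad\text{for }x\in\spt\mu\cap U,\ 0<r<\dist(x,H).
\end{equation}
In particular $\conc(V)\cap U=\spt\mu\cap U$.

Next, let $E\subseteq U$ be compact with $\HH^d(E)=0$, and let $B_{x,r}\subset\subset U$. Apply Lemma \ref{l:thin} to $V$ and $E\cap\overline{B_{x,r-2h}}$, and let $h\to0$. We get $\mu(E\cap B_{x,r})\le q\,\mu(B_{x,r})$. So $E$ has no point of $\mu$-density one, and $\mu(E)=0$ by (M1). By inner regularity,
\begin{equation}\label{e:abs}
\mu\res U\ll\HH^d .
\end{equation}
Combining \eqref{e:lower}, \eqref{e:abs} and (M2), we conclude that for $\mu$-a.e.\ $x\in U$
\begin{equation}\label{e:dens}
0<\theta(x):=\Theta^d_*(x,\mu)\le\Theta^{d*}(x,\mu)<\infty .
\end{equation}

\subsection{Proof of Theorem \ref{t:main}: rectifiability of the limit}\label{s:rect}
Disintegrate $V=\mu\otimes\nu_x$, where the $\nu_x$ are probability measures on $G$. Call $x\in U$ \emph{typical} if it satisfies \eqref{e:dens} and is a Lebesgue point of $y\mapsto\int f\,d\nu_y$, with respect to $\mu$, for every $f\in C(G)$. Since $C(G)$ is separable, $\mu$-a.e.\ point of $U$ is typical. The next lemma is the only place where the atomic condition is used.

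\begin{lemma}\label{l:blow}
If $x$ is typical, then $\nu_x=\delta_S$ for some $S\in G$. Moreover there are $r_i\downarrow0$ such that the varifolds $V^i:=\eta^{x,r_i}_\#V$ converge in $G(\R^n)$, and their limit equals $\theta(x)\HH^d\res S\otimes\delta_S$ in $G(B_1)$.
\end{lemma}

\begin{proof}
Choose $r_i\downarrow0$ with $\mu(B_{x,r_i})/(\omega_dr_i^d)\to\theta(x)$. The upper density at $x$ is finite, so along a subsequence $\|V^i\|\weak\sigma$ in $\R^n$. The Lebesgue point property then gives $V^i\weak\sigma\otimes\nu_x$.

Let $A:=A_x(\nu_x)$ and $g\in C^1_c(\R^n;\R^n)$. By (c) and \eqref{e:var},
\[
0=\lim_ir_i^{1-d}\,\delta_FV(g\circ\eta^{x,r_i})=\int A:Dg\,d\sigma .
\]
For $g=\psi v$ with $v\in\R^n$ this reads $\int\langle A^*v,\nabla\psi\rangle\,d\sigma=0$. So $\sigma$ is invariant under translations along $S:=(\ker A)^\perp$. By the atomic condition, $\ell:=\dim S\ge d$. Thus $\sigma$ is the product of $\HH^\ell\res S$ and a measure $\sigma'$ on $S^\perp$. In particular spheres are $\sigma$-null, and
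\[
\sigma(B_t)=\omega_\ell\int_{S^\perp}(t^2-|z|^2)_+^{\ell/2}\,d\sigma'(z).
\]
Using in turn the definition of lower density, this formula and the choice of $r_i$, we find
\[
2^{-d}\theta(x)\omega_d\le\sigma(B_{1/2})\le2^{-\ell}\sigma(B_1)=2^{-\ell}\theta(x)\omega_d .
\]
Hence $\ell=d$ and equality holds throughout. Since $(\frac14-|z|^2)_+<\frac14(1-|z|^2)$ for $0<|z|<1$, this forces $\sigma'\res B_1=\theta(x)\delta_0$. That is, $\sigma=\theta(x)\HH^d\res S$ in $B_1$.

Finally, $\dim\ker A=n-d$, so the atomic condition gives $\nu_x=\delta_T$ for some $T\in G$. By \eqref{e:ker}, $T^\perp\subseteq\ker A=S^\perp$, and so $T=S$.
\end{proof}

Since $\mu$ is finite, there is a countable union $M$ of Lipschitz graphs over $d$-planes for which $\mu(M)$ is maximal. We claim that $\mu(U\setminus M)=0$. If not, by \eqref{e:dens} there are $t,s_0>0$ such that the Borel set
\[
E:=\big\{x\in U\setminus M:\ \theta(x)<\tfrac32t,\quad\mu(B_{x,s})\ge t\omega_ds^d\text{ for all }s<s_0\big\}
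\]
has positive measure. Pick a typical point $x_0\in E$ at which $E$ has $\mu$-density one. Take $S$, $r_i$ and $V^i$ from Lemma \ref{l:blow}, and let $E_i:=\eta^{x_0,r_i}(E)$. Then $\|V^i\|(B_1\setminus E_i)\to0$.

By \eqref{e:almost} and Remark \ref{r:scale}, Theorem \ref{t:const} applies to $(V^i)$. So the measures $\beta_i=\Pi_\#(\|V^i\|\res B_{1/2})$ converge to $\theta(x_0)\HH^d\res S_{1/2}$ in total variation. Let
\[
Y_i:=\{y\in S_{1/2}:\Theta^{d*}(y,\beta_i)<\tfrac32t\}.
\]
By (M1), $\Theta^{d*}(\cdot,\beta_i)$ tends in $L^1(S_{1/2})$ to the constant $\theta(x_0)<\frac32t$. Hence $\HH^d(S_{1/2}\setminus Y_i)\to0$, and then also $\beta_i(S_{1/2}\setminus Y_i)\to0$. Since $\|V^i\|(B_{1/2})$ has a positive limit, we can fix $i$ such that
\[
\|V^i\|\big(E_i\cap B_{1/2}\cap\Pi^{-1}(Y_i)\big)>0 .
\]
Every point $x$ of this set satisfies, for all small $s$,
\begin{equation}\label{e:three}
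B_{x,s}\subseteq B_{1/2},\qquad\|V^i\|(B_{x,s})\ge t\omega_ds^d,\qquad\beta_i(B_{\Pi x,s})\le\tfrac32t\omega_ds^d .
\end{equation}
A countable decomposition gives $s_1>0$ and a subset $E'$, of positive $\|V^i\|$-measure and of diameter less than $s_1/2$, on which \eqref{e:three} holds for all $s<s_1$.

Let $x,x'\in E'$ be distinct, and set $s:=|x-x'|/2$ and $u:=|\Pi x-\Pi x'|$, so that $s+u<s_1$. The balls $B_{x,s}$ and $B_{x',s}$ are disjoint, and both project into $B_{\Pi x,s+u}$. By \eqref{e:three}, $2s^d\le\frac32(s+u)^d$, that is,
\[
|\Pi x-\Pi x'|\ge\tfrac12\big((4/3)^{1/d}-1\big)|x-x'| .
\]
Hence $E'$ lies in a Lipschitz graph over $S$. Scaling back, we find a Lipschitz graph which meets $U\setminus M$ in a set of positive $\mu$-measure. This contradicts the choice of $M$ and proves the claim.

By the claim and \eqref{e:abs}, $\mu\res U$ has an integrable density with respect to $\HH^d\res M$. Comparing (M3) with Lemma \ref{l:blow}, we see that for $\mu$-a.e.\ $x\in U$ this density is $\theta(x)$ and $\nu_x=\delta_{T_xM}$. Thus $V\res G(U)\in\mathbf R_d$, and (d) is proved.

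\subsection{Proof of Theorem \ref{t:main}: integrality of the limit}
Assume that $V_j\res G(U)\in\mathbf I_d$ for all $j$. Let $x$ be typical, and take $S$, $r_i$ and $V^i$ from Lemma \ref{l:blow}, with $B_{x,r_i}\subset\subset U$. For each $i$ we have $\eta^{x,r_i}_\#V_j\weak V^i$ as $j\to\infty$. By a diagonal argument, we can choose $j_i$ so large that $r_i^{-d}\e_{j_i}\to0$ and that
\[
W_i:=\eta^{x,r_i}_\#V_{j_i}
\]
has the same limit in $G(\R^n)$ as $V^i$. In particular $\|W_i\|(B_1)$ is bounded. By \eqref{e:almost} and Remark \ref{r:scale}, Theorem \ref{t:const} applies to $(W_i)$.

By the area formula, $\tilde\beta_i=N_i\,\HH^d\res S$, where $N_i(y)$ is the sum of the multiplicities of $W_i$ over $B_{1/2}\cap\Pi^{-1}(y)$. The functions $N_i$ are integer valued almost everywhere, and they converge in $L^1(S_{1/2})$ to the constant $\theta(x)$. So $\theta(x)$ is an integer. As this holds for $\mu$-a.e.\ $x\in U$, we obtain (e). \qed

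\end{document}
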